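\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ole}{\preccurlyeq}
\newcommand{\oge}{\succcurlyeq}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bieberbach polynomials and quasianalytic cusps]
{Sharp convergence rates for Bieberbach polynomials in domains with quasianalytic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30E10, 41A10, 30C40}
\keywords{Bieberbach polynomials, conformal mapping, cusps, rate of convergence}

\begin{abstract}
Andrievskii and Pritsker proved that Bieberbach polynomials converge at a rate
$q^{n^r}$, for some $r>0$, in piecewise quasianalytic domains whose outward
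cusps have width between $x^P$ and $x^p$. We find the best possible rate for
all $p$ and $P$, including its logarithmic factors. We also determine the
critical order of tangency for quasianalytic arcs, which is $\exp(-x^{-1/2})$.
For analytic cusps, we obtain the exact asymptotics of the logarithm of the
error.
\end{abstract}
\maketitle

\section{Introduction}

Fix a point $z_0$ in a bounded Jordan domain $G$ with boundary $L$. Let
$\varphi$ map $G$ conformally onto a disk centered at the origin, with
$\varphi(z_0)=0$ and $\varphi'(z_0)=1$. We write $\|\cdot\|_2$ for the $L_2$
norm with respect to the area measure $dA$ on $G$, and $\|\cdot\|_\infty$ for
the supremum norm on $G$. Among the polynomials $Q$ of degree at most $n$ with
$Q(z_0)=0$ and $Q'(z_0)=1$, the Bieberbach polynomial $B_n$ minimizes
$\|Q'\|_2$ or, equivalently, $\|\varphi'-Q'\|_2$. Put
$$e_n:=\|\varphi'-B_n'\|_2,\qquad E_n:=\min_{\deg Q\le n}\|\varphi-Q\|_\infty .$$
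If $K_\nu$ are the orthonormal polynomials for $dA$ and
$\mu_n:=\sum_{\nu<n}|K_\nu(z_0)|^2$, then $\mu_\infty<\infty$ and
\begin{equation}\label{1.1}
\mu_nB_n'=\sum_{\nu<n}\ov{K_\nu(z_0)}\,K_\nu,\qquad
e_n^2=\frac1{\mu_n}-\frac1{\mu_\infty},
\end{equation}
see \cite[Ch.~I]{Ga1}. In particular, $B_n\to\varphi$ inside $G$.

Convergence on $\ov G$ depends on the boundary. Keldysh \cite{Ke} proved it for
sufficiently smooth curves, and showed that one singular point can destroy it.
Andrievskii \cite{An} proved it for all quasidisks. For piecewise quasianalytic
curves with nonzero angles, Andrievskii and Gaier \cite{AG} obtained a power
rate, whose exponent cannot be improved in general (cf.\ \cite{Ga2}). See
\cite{Ab} for results on piecewise quasiconformal curves with zero angles, and
\cite{Ap} for a survey.

Our starting point is the work of Andrievskii and Pritsker \cite{AP}. For
piecewise quasianalytic curves with $x^p$-type interior zero angles, they proved
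that
\begin{equation}\label{1.2}
\|\varphi-B_n\|_\infty\le Cq^{n^r}
\end{equation}
with some $q,r\in(0,1)$ depending on $G$. Pritsker \cite{Pr} later obtained a
bound of the same form for related extremal polynomials at analytic cusps, also
without identifying $r$. The paper \cite{AP} further gives an example of
divergence at a cusp. Its authors suggested that the tangency in this example is
exponential, and asked for the critical order of tangency that separates
(\ref{1.2}) from divergence.

We give the sharp form of (\ref{1.2}) in Theorem \ref{thm1}. Theorem
\ref{thm2} answers the question on the critical order for the piecewise
quasianalytic curves to which (\ref{1.2}) refers. Theorem \ref{thm3} finds the
best values of both $r$ and $q$ for each domain with analytic cusps. The
argument of \cite{AP} reflects $\varphi$ once in each boundary arc. We gain by
reflecting it an unbounded number of times in the two sides of a cusp.

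\section{Sharp Convergence and Divergence Results}

We write $a\ole b$ if $a\le Cb$, and $a\sim b$ if $a\ole b\ole a$. The positive
constants $C,c,\eps$ may depend on $G$, $z_0$ and the fixed parameters, and may
change from line to line. $D(z,R)$ is the open disk with center $z$ and radius
$R$.

Following \cite{AG,AP}, an arc is {\it quasianalytic} if it equals
$\tau([-1,1])$ for a conformal map $\tau$ of the unit disk onto a bounded
quasidisk. Let $\cC$ be the class of Jordan domains bounded by finitely many
quasianalytic arcs, with the following property. Near each junction point
$z_j$, in suitable Cartesian coordinates centered at $z_j$, the set $\ov G$ lies
in $\{x\ge0,\ |y|\le x^{1+\eps}\}$ for some $\eps>0$. By Lemma \ref{lem1}
below, $G$ then has the form
$$f_-(x)<y<f_+(x),\qquad 0<x\le d,$$
near $z_j$. We call $w:=f_+-f_-$ the {\it width} of the cusp.

A {\it model function} is one of the form $x^p$, $p>1$, or
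$\exp(-bx^{-\alpha})$, $b,\alpha>0$. For model functions $V$ and $W$, the class
$\cC(V,W)$ consists of those $G\in\cC$ for which $V\ole w\ole W$ at every cusp.

The domains in (\ref{1.2}) satisfy $x^P\ole\pm f_\pm(x)\ole x^p$, so they belong
to $\cC(x^P,x^p)$. All our examples have $f_-=-f_+$. Hence the next theorem is
sharp within the class of \cite{AP} as well.

\begin{thm}\label{thm1}
Let $1<p\le P<\infty$. Set
$$r:=\min\left\{\frac{2p-2}{2p-1},\ \frac{p+P-2}{2P-1}\right\}$$
and
$$\lambda_n:=\begin{cases}
(n/\log n)^r, & P=p,\\
(n/\log^2n)^r, & P>p,\ p\le3/2,\\
n^r/\log n, & P>p>3/2.
\end{cases}$$
For every $G\in\cC(x^P,x^p)$ and $z_0\in G$,
\begin{equation}\label{2.1}
\|\varphi-B_n\|_\infty\le Ce^{-c\lambda_n},\qquad n\ge2.
\end{equation}
On the other hand, there exist $G\in\cC(x^P,x^p)$ and $z_0\in G$ such that
\begin{equation}\label{2.2}
\|\varphi-B_n\|_\infty\ge E_n\ge e^{-C\lambda_n}
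\end{equation}
for infinitely many $n$.
\end{thm}

Thus the best exponent does not depend on the quasiconformality constants of
the arcs. We now turn to thinner cusps. Call $\cC(V,W)$ a {\it convergence
class} if $\|\varphi-B_n\|_\infty\to0$ for all $G\in\cC(V,W)$ and all
$z_0\in G$.

\begin{thm}\label{thm2}
Let $\alpha>0$, $0<b_1\le b_2$ and $p>1$.

{\rm(a)} $\cC(e^{-b_2x^{-\alpha}},e^{-b_1x^{-\alpha}})$ is a convergence class if
and only if
$$(2\alpha-1)\,b_2<(2\alpha+1)\,b_1.$$

{\rm(b)} $\cC(e^{-x^{-\alpha}},x^p)$ is a convergence class if and only if
$$\alpha\le1/2\quad\text{and}\quad\alpha<p-1.$$
In all remaining cases, the class contains a domain for which
$\sup_n\|B_n\|_\infty=\infty$ with a suitable $z_0$.
\end{thm}

The cusps of Theorem \ref{thm1} satisfy $\log(1/w)\sim\log(1/x)$. By (a), the
condition $\log(1/w)\sim x^{-\alpha}$ guarantees uniform convergence exactly
when $\alpha\le1/2$. In this sense the {\em critical order of tangency} for
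quasianalytic arcs is $\exp(-x^{-1/2})$. Part (b) shows how far the lower bound
$x^P$ in the hypothesis of (\ref{1.2}) can be relaxed. Note that thinness alone
does not force divergence: if $b_1=b_2$, then convergence holds for every
$\alpha$.

The logarithms in Theorem \ref{thm1} come from oscillations of the width. They
disappear for an {\it analytic} cusp, by which we mean one where $f_\pm$ are
convergent power series in $x^{1/N}$ for some integer $N$. This covers cusps
formed by two analytic arcs, and those of hypocycloids. Let $\Phi$ map
$\Omega:=\ov{\mathbb C}\setminus\ov G$ conformally onto $\{|\omega|>1\}$, with
$\Phi(\infty)=\infty$.

\begin{thm}\label{thm3}
Suppose that all cusps $z_1,\dots,z_m$ of $G\in\cC$ are analytic, with widths
$(a_j+o(1))x^{p_j}$, $a_j>0$. Put
$$r_j:=\frac{2p_j-2}{2p_j-1},\qquad
\kappa_j:=\lim_{z\to z_j}\frac{|\Phi(z)-\Phi(z_j)|}{|z-z_j|^{1/2}},$$
$$\sigma_j:=\frac1{r_j}\Big(\frac{2\pi}{a_j}\Big)^{1-r_j}\kappa_j^{r_j}
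\cos\frac{\pi r_j}2 .$$
Let $r:=\min_jr_j$ and $\sigma:=\min\{\sigma_j:r_j=r\}$. Then, for every
$z_0\in G$,
$$\lim_{n\to\infty}n^{-r}\log\|\varphi-B_n\|_\infty
=\lim_{n\to\infty}n^{-r}\log E_n=-\sigma .$$
\end{thm}

For example, the deltoid $\Phi^{-1}(\omega)=\omega+\omega^{-2}/2$ has
$p_j=3/2$, $a_j=(2/3)^{3/2}$ and $\kappa_j=(2/3)^{1/2}$. Hence
$\|\varphi-B_n\|_\infty=\exp(-(1+o(1))\sqrt{6\pi n})$.

\section{Analytic Continuation of a Conformal Mapping at a Cusp}

The proofs rest on two results about $\varphi$, which we state in the local
coordinates of a cusp. Suppose that $w\ole W$ for a model function $W$, and
define
$$\Lambda(x):=\log\frac1{W(x)},\qquad
\rho(x):=\frac{x}{\Lambda(x)}\sqrt{\frac{w(x)}{W(x)}},\qquad
U(x):=\int_x^d\frac{dt}{w(t)}.$$
Observe that $w/\rho\ole\Lambda W/x\to0$ as $x\to0$. The region in the next
theorem is therefore much wider than the cusp.

\begin{thm}\label{thm4}
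Let $G\in\cC$ and $w\ole W$. There exist $d_1,c>0$ such that $\varphi$ continues
analytically to the set $\{0<x\le d_1,\ |y-f_-(x)|\le c\rho(x)\}$, where
\begin{equation}\label{3.1}
|\varphi'(x+iy)|\ole e^{-cU(x)}.
\end{equation}
Moreover, for $0<x\le d_1$,
\begin{equation}\label{3.2}
|\rho'(x)|\ole1,\qquad U(x)\oge\rho(x)/w(x).
\end{equation}
\end{thm}

\begin{thm}\label{thm5}
Consider an analytic cusp of width $(a+o(1))x^p$. Put $k:=p-1$ and
$A:=\pi/(ak)$. For every $\theta<\min\{\pi,\pi/(2k)\}$, the map $\varphi$
continues analytically to $\{|\arg z|\le\theta,\ 0<|z|\le d_1\}$ for some
$d_1>0$. There $\varphi'$ has an analytic logarithm, and
$$\log\varphi'(z)=-(A+o(1))z^{-k},\qquad z\to0.$$
\end{thm}

Kaiser and Lehner \cite{KL} studied the asymptotics of the mapping inside a cusp
formed by analytic arcs. The continuation in Theorem \ref{thm5} follows the
classical construction of a Fatou coordinate. For the dynamics of iterated
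Schwarz reflections at a cusp, see \cite[Appendix A]{LMM}.

\section{Proofs}

We use the following standard facts. If $K$ is a continuum with diameter bounded
below and $\deg Q\le n$, then the Bernstein--Walsh inequality and Loewner's
estimate for the Green function give
\begin{equation}\label{BW}
|Q(z)|\le e^{Cn\sqrt{\dist(z,K)}}\max_K|Q|.
\end{equation}
By Cauchy's estimate, $|Q'|\ole n^2\max_K|Q|$ within distance $n^{-2}$ of $K$
(Markov's inequality).

The Faber polynomials $\cF_n$ of a closed Jordan domain satisfy
\begin{equation}\label{Fab}
|\cF_n|\ole n\ \text{ on the domain},\qquad
|\cF_n-\Phi^n|\ole n\ \text{ outside it}.
\end{equation}
The first bound follows from their integral representation over $|\Phi|=1+1/n$
and Koebe's theorem. The second then follows from the maximum principle.

At a cusp, the Ahlfors distortion theorem \cite[Ch.~4]{Ah} gives
\begin{equation}\label{Ahl}
|\varphi(x+iy)-\varphi(0)|\ole e^{-\pi U(x)},\qquad f_-(x)\le y\le f_+(x).
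\end{equation}
Throughout, $k:=p-1$, $\gamma:=2\alpha/(2\alpha+1)$ and
$F^*(z):=\ov{F(\bar z)}$.

\begin{lem}\label{lem1}
Near a junction point of $G\in\cC$, the two arcs are graphs $y=f_\pm(x)$. The
functions $f_\pm$ continue analytically to a sector
$\{|\arg z|<\delta,\ 0<|z|<\delta\}$, where $|f_\pm(z)|\ole|z|^{1+\eps}$.
Furthermore, there is $\kappa>0$ such that, as $z\to0$ in $\Omega$,
\begin{equation}\label{Green}
\log\frac{\Phi(z)}{\Phi(0)}=(\kappa+o(1))\sqrt{-z},\qquad
\log|\Phi(z)|\sim\frac{\dist(z,L)}{\sqrt{|z|}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ define one of the arcs, with $\tau(-1)=0$, and put $T(s):=\tau(s-1)$.
For small $s>0$, consider the univalent functions $T_s(u):=T(su)/|T(s)|$ in
$D(1,1)$. Since $\tau$ extends quasiconformally to the plane, quasisymmetry gives
$|T_s(u)-T_s(1)|\sim|T_s(0)-T_s(1)|=1$ for $|u-1|=1$. Thus the $T_s$ are
uniformly bounded, and $|T_s'(1)|\sim1$.

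Write $T=X+iY$ with $X=X^*$ and $Y=Y^*$. The function $Y(su)/|T(s)|$ is bounded
in $D(1,1)$ and is $O(|T(s)|^\eps)$ on the real diameter. By the two constants
theorem, the last bound holds in $D(1,1/2)$ with a smaller $\eps$. Hence, for
small $s$, the function $X$ is univalent in $D(s,s/4)$ and covers the disk
$D(x,cx)$, where $x:=X(s)\sim|T(s)|$. So $Y\circ X^{-1}$ is analytic and
$O(x^{1+\eps})$ in this disk. This proves the assertions on $f_\pm$.

Cauchy's estimate gives $|f_\pm''(x)|\ole x^{\eps-1}$. Therefore $\Omega$ has a
Dini-smooth corner of opening $2\pi$ at $0$. Let $\Psi:=\Phi^{-1}$ and
$\omega_0:=\Phi(0)$. By \cite[Theorem 3.9]{Po}, both
$\Psi(\omega)/(\omega-\omega_0)^2$ and $\Psi'(\omega)/(\omega-\omega_0)$ have
finite nonzero limits at $\omega_0$. The first limit gives the first formula in
(\ref{Green}), where $\kappa>0$ because $|\Phi|>1$ in $\Omega$. The second gives
$|\Phi'(z)|\sim|z|^{-1/2}$, and Koebe's theorem completes the proof.
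\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Fix a small $x$, and write $\Lambda=\Lambda(x)$, $\rho=\rho(x)$. In a disk
$D(x,cx)$ we have $|w/W|\le e^{C\Lambda}$, while $w/W\ole1$ on its real diameter.
The two constants theorem in the half-disks gives $|w/W|\ole1$ in
$D(x,x/\Lambda)$. In that disk we also have $|W|\sim W(x)$. Thus
$$q(u):=w(x+ux/\Lambda)/W(x)$$
is bounded in the unit disk, uniformly in $x$, and is positive on $(-1,1)$.

From $0\le q(0)+q'(0)u+Cu^2$ we obtain Glaeser's inequality
$|q'(0)|\ole\sqrt{q(0)}$. Hence $|q(u)-q(0)|\ole\sqrt{q(0)}\,|u|+|u|^2$. For
$R:=c\rho$ with a small fixed $c$, it follows that
\begin{equation}\label{flat}
|w(z)-w(x)|\le w(x)/100,\qquad z\in D(x,40R).
\end{equation}
This gives $U(x)\oge\rho/w(x)$ and $|w'(x)|\ole w(x)/\rho$. The other factors of
$\rho$ have logarithmic derivatives $\ole\Lambda/x\ole1/\rho$, so (\ref{3.2})
holds.

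Introduce the coordinate $s$ by $z=Z(s):=s+if_-(s)$, and note that $Z'\to1$ at
the tip. The lower arc becomes part of the real axis. The upper arc becomes a
curve $l_+$ parametrized by
$$\chi(t):=Z^{-1}(Z(t)+iw(t)).$$
Let $l_-$ be its mirror image in the real axis. By (\ref{flat}),
$|\chi(t)-t-iw(x)|\le w(x)/50$ in $D(x,40R)$. Since $w(x)=o(R)$, we have
$\chi'=1+o(1)$ in $D(x,20R)$. Therefore $J:=\chi^*\circ\chi^{-1}$ is conformal in
$D(x,10R)$, and there
\begin{equation}\label{step}
|J(s)-s+2iw(x)|\le w(x)/25 .
\end{equation}
On $l_+$ we have $J(s)=\bar s$, and $J$ takes points above $l_+$ to points above
$l_-$.

Let $\psi$ be $\varphi\circ Z$ followed by a M\"obius map of $\varphi(G)$ onto
the upper half-plane that sends $\varphi(0)$ to $0$. Then $\psi$ is real on the
real axis and on $l_+$. By reflection, it is analytic on the closed strip between
$l_-$ and $l_+$, apart from the tip. The identity $\psi\circ J=\psi$ holds on
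$l_+$, and hence near $l_+$.

Take $s\in D(x,R)$ above $l_+$. By (\ref{step}), each application of $J$ lowers
the point by at least $w(x)$ and moves it by at most $3w(x)$. So the orbit enters
the strip without leaving $D(x,5R)$. If this first happens at step $N$, we set
$\psi(s):=\psi(J^N(s))$. The number $N$ can jump only where $J^N(s)\in l_+$, and
near such a point the two formulas agree. Thus $\psi$ continues analytically to
the upper half of $D(x,R)$, and by symmetry to the whole disk. The continuations
for different $x$ agree, because the disks are centered on the real axis.

By (\ref{Ahl}), $|\psi|\ole e^{-\pi U(x+6R)}$ in $D(x,R)$. By (\ref{flat}),
$U(x+6R)\ge U(x)/2$. Cauchy's estimate now gives
$|\varphi'|\ole\rho^{-1}e^{-\pi U(x)/2}$ in $D(Z(x),R/4)$. Finally,
$$\frac1\rho=\frac{\rho}{w(x)}\,\frac{\Lambda^2W(x)}{x^2}\ole\frac{U(x)}x
\quad\text{and}\quad U(x)\oge x^{-\eps},$$
so the factor $\rho^{-1}$ can be absorbed in the exponential.
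\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm5}]
We keep the notation of the previous proof. Now $Z$, $\chi$ and $J$ are
convergent series in fractional powers, and $J(s)=s-(2ia+o(1))s^p$ for
$|\arg s|<\pi$. In the coordinate $\xi:=As^{-k}$, this reads
$$J(\xi)=\xi+2\pi i+o(1),\qquad\xi\to\infty,$$
and $\im\xi=\mp\pi+o(1)$ on $l_\pm$. The function $F:=-\log\psi$ satisfies
$\im F=\mp\pi$ on $l_\pm$, and $F\circ J=F+2\pi i$ near $l_+$.

Fix $\theta'\in(\theta,\min\{\pi,\pi/(2k)\})$. Let $\xi$ be large, with
$-k\theta'\le\arg\xi\le0$. Its orbit reaches the strip after $N=O(|\xi|)$ steps,
and
\begin{equation}\label{orbit}
J^N(\xi)=\xi+2\pi iN+o(|\xi|),\qquad |J^N(\xi)|\sim|\xi|.
\end{equation}
As before, the formula $F(\xi):=F(J^N(\xi))-2\pi iN$ and symmetry continue $F$ to
all large $\xi$ with $|\arg\xi|\le k\theta'$.

In the strip, $\im(F-\xi)$ is a bounded harmonic function whose boundary values
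tend to $0$ at infinity. So it tends to $0$ in the strip and, by the functional
equation, in every horizontal half-strip. Hence $dF/d\xi\to1$ and
$F=(1+o(1))\xi$ there. By (\ref{orbit}), the last relation holds in the whole
sector. Cauchy's estimate gives $dF/d\xi\to1$ in smaller sectors. It remains to
differentiate $\varphi$, which is a M\"obius function of $e^{-F}$.
\end{proof}

For $G\in\cC(V,W)$, let $S_n$ be the minimum over all cusps of
$$\inf_{0<x\le d_1}\Sigma_n(x),\qquad
\Sigma_n(x):=U(x)+\frac{n\rho(x)}{\sqrt x}.$$
With $\eta:=\sqrt{w(x)/W(x)}\ole1$, we have by (\ref{3.2})
\begin{equation}\label{Sig}
\Sigma_n(x)\oge\int_x^d\frac{dt}{W(t)}+\frac{x}{\Lambda\eta W}
+\frac{n\eta\sqrt x}{\Lambda}.
\end{equation}
The first term is $\oge x^{-\eps}$, and the product of the other two is
$\oge n\sqrt x$. Hence the nondecreasing sequence $S_n$ satisfies
$n^c\ole S_n\ole n$.

\begin{lem}\label{lem2}
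If $G\in\cC(V,W)$, then $e_n\ole e^{-cS_n}$.
\end{lem}

\begin{proof}
After an integration by parts, the Faber coefficients of $\varphi$ are
\begin{equation}\label{coef}
\hat\varphi_n=\frac1{2\pi in}\int_L\varphi'(z)\Phi(z)^{-n}\,dz,\qquad n\ge1.
\end{equation}
Near each cusp, we move the contour to the curves $y=f_-(x)\pm c\rho(x)$ of
Theorem \ref{thm4}, which are rectifiable by (\ref{3.2}). Away from the cusps $L$
is analytic, and we move it to fixed arcs in $\Omega$. These arcs contribute
$O(e^{-cn})$. On the curves near a cusp, $\dist(z,L)\sim\rho(x)$. By (\ref{3.1})
and (\ref{Green}), the integrand there is $O(e^{-c\Sigma_n(x)})$. Thus
$|\hat\varphi_n|\ole e^{-cS_n}$.

By (\ref{Fab}), the Faber series converges uniformly, and so its sum is
$\varphi$ (see \cite[Ch.~I, \S6]{Ga1}). Differentiate its $n$th partial sum, and
add a constant to obtain the value $1$ at $z_0$. The extremal property of $B_n$
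and Markov's inequality give
\begin{equation}\label{tail}
e_n\ole\sum_{\nu>n}\nu^3|\hat\varphi_\nu|.
\end{equation}
The right side is $\ole e^{-cS_n/2}\sum_\nu\nu^3e^{-cS_\nu/2}\ole e^{-cS_n/2}$.
\end{proof}

A version of the next lemma for power cusps is used in \cite{AP}.

\begin{lem}\label{lem3}
If $G\in\cC(V,W)$, then
$$\|\varphi-B_n\|_\infty\ole\sum_{\nu\ge n}M_\nu e_\nu,$$
where $M_\nu=\nu^{P+2}$ for $V=x^P$, and $M_\nu=e^{C\nu^\gamma}$ for
$V=\exp(-bx^{-\alpha})$.
\end{lem}

\begin{proof}
Let $\deg Q\le\nu$ and let $t$ be small. Removing the tips $\{x<t\}$ of all cusps
from $\ov G$ leaves a continuum $K$. Let $|Q|$ attain its maximum $M$ on $K$ at
$z^*$. By Markov's inequality, $|Q|\ge M/2$ in $D(z^*,c\nu^{-2})$. Since $f_\pm$
are Lipschitz and $V$ increases, this disk meets $G$ in a set of area
$\oge\nu^{-2}\min\{\nu^{-2},V(t)\}\ge\nu^{-4}V(t)$. Together with (\ref{BW}),
this gives
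$$\|Q\|_\infty\le Me^{C\nu\sqrt t}\ole\nu^2V(t)^{-1/2}e^{C\nu\sqrt t}\|Q\|_2.$$
Taking $t\sim\nu^{-2}$ in the first case and $t\sim\nu^{-2/(2\alpha+1)}$ in the
second, we obtain $\|Q\|_\infty\ole M_\nu\|Q\|_2$. Apply this to
$Q=B_{\nu+1}'-B_\nu'$, for which $\|Q\|_2\le2e_\nu$. Then integrate from $z_0$
along paths of bounded length in $\ov G$, and sum over $\nu\ge n$.
\end{proof}

In the opposite direction, the $B_n$ can stay bounded at a thin cusp only if
$e_n$ is very small.

\begin{lem}\label{lem4}
Suppose that, in some Cartesian coordinates, $0\in L$ and
$$G\subset\{0<x<1,\ |y|\le C\exp(-bx^{-\alpha})\}.$$
If $\sup_n\|B_n\|_\infty<\infty$, then $e_n\ole e^{-cn^\gamma}$.
\end{lem}

\begin{proof}
Let $H:=\{0\le x\le1,\ |y|\le C_1x^2\}$, where $C_1$ is so large that
$G\cap\{x\ge2t\}\subset t+H$ for all $t>0$. Put
$$t:=\theta n^{-2/(2\alpha+1)},\qquad\zeta:=-n^{-2},\qquad Q(z):=\cF_n(z-t),$$
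where $\cF_n$ is the Faber polynomial of $H$. By (\ref{Fab}) and (\ref{BW}),
$$\|Q\|_2^2\ole n^2+n^2\exp\big(Cn\sqrt t-b(2t)^{-\alpha}\big)\ole n^2,$$
if the constant $\theta>0$ is small enough. Formula (\ref{Green}) also holds at
the cusp of $H$. With (\ref{Fab}), it gives
$|Q(\zeta)|\ge e^{cn\sqrt t}-Cn\oge e^{cn^\gamma}$ for large $n$.

We now use a standard orthogonality argument (cf.\ \cite[Ch.~1]{StT}). The
polynomial $(Q(z)K_n(\zeta)-Q(\zeta)K_n(z))/(z-\zeta)$ has degree less than $n$,
so
$$K_n(\zeta)\int_G\frac{Q\,\ov{K_n}}{z-\zeta}\,dA
=Q(\zeta)\int_G\frac{|K_n|^2}{z-\zeta}\,dA.$$
On $G$ we have $|z-\zeta|\ge n^{-2}$ and $\re\,(z-\zeta)^{-1}\oge n^{-2}$. Using
(\ref{BW}), we conclude that
$$\|K_n\|_\infty\oge|K_n(\zeta)|\oge n^{-4}|Q(\zeta)|/\|Q\|_2\oge e^{cn^\gamma}.$$
On the other hand, (\ref{1.1}) and Markov's inequality give
$$|K_n(z_0)|\,\|K_n\|_\infty=\|\mu_{n+1}B_{n+1}'-\mu_nB_n'\|_\infty\ole n^2.$$
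Hence $|K_n(z_0)|\ole e^{-cn^\gamma}$, and the second formula in (\ref{1.1})
completes the proof.
\end{proof}

We next construct the extremal domains. Each has a cusp of width $\sim V$ at $1$.
Its cusp at $0$ has width $\sim W$, except near a sparse sequence of points
$x_j=e^{-\ell_j}$, where it narrows by a factor $\eta_j^2$. We use four choices
of $\eta_j$ and of degrees $n_j$:
$$\begin{array}{lll}
{\rm(i)}&\eta_j=\eta_0,&n_j=\lceil\ell_jx_j^{-k-1/2}\rceil;\\[2pt]
{\rm(ii)}&\eta_j=1/\ell_j,&n_j=\lceil\ell_j^2x_j^{-k-1/2}\rceil;\\[2pt]
{\rm(iii)}&\eta_j=x_j^{(P-p)/2},&n_j=\lceil x_j^{1/2-P}\rceil;\\[2pt]
{\rm(iv)}&\eta_j=\sqrt{V(x_j)/W(x_j)},\quad&n_j=\lceil1/V(x_j)\rceil.
\end{array}$$
In (i), $\eta_0$ is a small absolute constant, $W=x^p$, and $V\ole W$ is any
model function. In (ii) and (iii), $W=x^p$ and $V=x^P$ with $P>p$. In (iv),
$W=\exp(-b_1x^{-\alpha})$ and $V=\exp(-b_2x^{-\alpha})$ with $b_2>b_1$. Put
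\begin{equation}\label{Tj}
T_j:=\int_{x_j}^{1/2}\frac{dt}{W(t)}+\frac{x_j}{\ell_j\eta_jW(x_j)}
+\frac{n_j\eta_j\sqrt{x_j}}{\ell_j}.
\end{equation}

\begin{lem}\label{lem5}
In each of the cases {\rm(i)--(iv)}, there exist a sequence $x_j\to0$ and a domain
$$G=\{0<x<1,\ |y|<f(x)\}\in\cC(V,W),\qquad f(x)\ole V(1-x),$$
with the following property for $z_0=1/2$. For every $M$ there is $C$ such that,
if $j$ is large, $\deg Q\le n_j$ and $\|Q\|_\infty\le M$, then
$$\|\varphi-Q\|_\infty\ge e^{-CT_j}.$$
If also $Q(z_0)=0$, then $\|\varphi'-Q'\|_2\ge e^{-CT_j}$.
\end{lem}

\begin{proof}
{\it The width.} Let $\ell_1$ be large and $\ell_{j+1}\ge4\ell_j$. With
$\zeta_j:=\log(z/x_j)$, define
$$\beta_j(z):=\Big(\frac{\sin\ell_j\zeta_j}{\ell_j\zeta_j}\Big)^2e^{-\zeta_j^2},
\qquad\Pi(z):=\prod_{j\ge1}\big(1-(1-\eta_j^2)\beta_j(z)\big).$$
For $|\arg z|<\delta<1$ and $\ell:=\log(1/|z|)$, we have
$$|\beta_j(z)|\le\exp\big(2\delta\ell_j+1-(\ell-\ell_j)^2\big).$$
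This is at most $e^{-\ell_j^2/8}$ unless $|\ell-\ell_j|<\ell_j/2$, which happens
for at most one $j$. So $\Pi$ is analytic in the sector, and
$|\Pi(z)|\ole|z|^{-4\delta}$ there for $|z|\le1$. On the positive axis,
$0\le\beta_j\le1$ and $1-\beta_j\sim\min\{1,\ell_j^2\zeta_j^2\}$. Hence
\begin{equation}\label{Pi}
\Pi(x)\sim\eta_j^2+\ell_j^2(x/x_j-1)^2\qquad\text{if }|x/x_j-1|\le1/\ell_j,
\end{equation}
and $\Pi\sim1$ outside these intervals, with absolute constants.

It follows that $V/W\ole\Pi\le1$ on $(0,1)$. This is immediate in cases
(i)--(iii). In case (iv), $V(x)/W(x)\sim\eta_j^2$ when
$|x/x_j-1|\le x_j^\alpha$, while $\Pi\oge x_j^{2\alpha}\oge V/W$ on the rest of
the interval in (\ref{Pi}).

Let $\cR_\delta$ be the rhombus $\{|\arg z|<\delta,\ |\arg(1-z)|<\delta\}$, and
put
$$h(z):=\eps_0W(z)\Pi(z)V(1-z).$$
Fix $\delta$ so small that $|h(z)|\le C\eps_0\min\{|z|,|1-z|\}$ in $\cR_\delta$.
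Then $|h'|\le C\eps_0$ in $\cR_{\delta/2}$. Here $C$ does not depend on $\eps_0$
or on the sequence $\ell_j$. We choose the $\ell_j$ inductively, growing so fast
that
\begin{equation}\label{Uj}
U_j:=\int_{x_j}^{1/2}\frac{dt}{h(t)}\ole
\int_{x_j}^{1/2}\frac{dt}{W(t)}+\frac{x_j}{\ell_j\eta_jW(x_j)}\le T_j.
\end{equation}
This is possible by (\ref{Pi}). The $j$th interval produces the second term. The
earlier intervals contribute an amount bounded in terms of
$\ell_1,\dots,\ell_{j-1}$, while the first term tends to infinity as $x_j\to0$.

{\it The domain.} Let $\phi_t$ be the flow of the equation $\dot z=h(z)$. If
$\eps_0$ is small, then $\phi_t$ is defined on $\cR_{\delta/4}$ for complex
$|t|<2$. It satisfies $|\phi_t'-1|\le1/10$, because
$\phi_t'=\exp\int_0^th'(\phi_s)\,ds$. Thus $\phi_t(z)-z$ is $\frac1{10}$-Lipschitz
on the convex set $\cR_{\delta/4}$, and $\phi_t$ extends to a bi-Lipschitz map of
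the plane that fixes $0$ and $1$. It maps $\cR_{\delta/4}$ conformally onto a
quasidisk, so the arcs $\phi_{\pm i\pi/2}([0,1])$ are quasianalytic.

The solution of $X'=h(X)$, $X(0)=1/2$, maps $\mathbb R$ onto $(0,1)$. The formula
$X(s+it)=\phi_{it}(X(s))$ continues it to the strip $|t|<2$, where
$$X'(s+it)=\phi_{it}'(X(s))\,h(X(s)).$$
So $\re X'>0$, and $X$ is univalent. Let $G$ be the image of the strip
$|t|<\pi/2$. Its boundary arcs $\phi_{\pm i\pi/2}([0,1])$ are graphs
$y=\pm f(x)$. Since $|\phi_{it}(x)-x-ith(x)|\le|t|h(x)/10$ and $h'$ is small, we
have $f\sim h$. Hence $G\in\cC(V,W)$ and $f(x)\ole V(1-x)$. With $R_0:=2h(1/2)$,
the conformal map is
$$\varphi=R_0\frac{Y-1}{Y+1},\qquad Y(z):=\exp\int_{1/2}^z\frac{dt}{h(t)}.$$

{\it The lower bound.} Put $\rho_j:=\sqrt3\,x_j\eta_j/\ell_j$ and
$z=x_j+\rho_js$, $|s|\le3$. As $j\to\infty$, the $j$th factor of $\Pi$ equals
$\eta_j^2(1+s^2+O(\eta_j^2)+o(1))$. The product of the other factors of $h$ is
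$1+o(1)$ times its value at $x_j$. For small $\eta_0$ and large $j$, therefore,
\begin{equation}\label{model}
\big|h(z)/h(x_j)-(1+s^2)\big|\le1/100,\qquad|s|\le3.
\end{equation}
Let $\Delta_j:=\rho_j/h(x_j)\sim x_j/(\ell_j\eta_jW(x_j))$. Then
$\Delta_j\to\infty$ and $\Delta_j\ole T_j$.

In the annulus $1/2<|s-i|<3/2$ we have $|1+s^2|\ge1/4$, so
$|h(z)|\oge h(x_j)$. On the circle $|s-i|=1$ we have $|1+s^2|\ge1$, and
(\ref{model}) gives
\begin{equation}\label{period}
\Big|\oint_{|s-i|=1}\frac{dz}{h(z)}-\pi\Delta_j\Big|\le\Delta_j .
\end{equation}
Lift the annulus by $s=i-ie^\xi$ to the rectangle
$$\log\tfrac12<\re\xi<\log\tfrac32,\qquad|\im\xi|<3\pi.$$
Continue $Y$ to this rectangle from $\xi=0$, where $Y=e^{-U_j}$. Then
$|Y|\le e^{C\Delta_j}$. By the Bernstein--Walsh inequality and (\ref{Green}),
$|Q|\le M\exp(Cn_j\rho_j/\sqrt{x_j})$ for $|s|\le3$. So the analytic function
$$u(\xi):=Q+R_0+(Q-R_0)Y$$
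is bounded by $e^{CT_j}$ in the rectangle.

Let $\eps_j$ be the maximum of $|\varphi-Q|$ on $[x_j,x_j+\rho_j/2]$. We may
assume that $\eps_j\le\min\{1,R_0\}/2$. On the lift of this segment that starts
at $\xi=0$, we have $|u|=(1+Y)|Q-\varphi|\le2\eps_j$. Neither the rectangle nor
the lifted segment depends on $j$. By the two constants theorem,
$$|u(0)|+|u(2\pi i)|\le\eps_j^{\,c}\,e^{CT_j}.$$
The polynomial $Q$ takes the same value at these two points, and
$|Q(x_j)-R_0|\ge R_0/2$ because $\varphi(x_j)<0$. By (\ref{period}), the values
of $|Y|$ differ by a factor of at least $e^{2\Delta_j}$. Thus
$$|u(2\pi i)-u(0)|\oge e^{-U_j}.$$
Together with (\ref{Uj}), these estimates give $\eps_j\ge e^{-CT_j}$, which is
the first assertion.

Since $\dist(x,L)\oge h(x)$ on $(0,1/2]$, the mean value inequality gives
$|\varphi'(x)-Q'(x)|\ole\|\varphi'-Q'\|_2/h(x)$. If $Q(1/2)=0$, then integration
yields $\eps_j\ole U_j\|\varphi'-Q'\|_2$, and the second assertion follows.
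\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
By Lemmas \ref{lem2} and \ref{lem3}, estimate (\ref{2.1}) follows once we show
that $S_n\oge\lambda_n$. For $W=x^p$, (\ref{Sig}) and the inequality between the
arithmetic and geometric means give
\begin{equation}\label{Sig2}
\Sigma_n(x)\oge x^{-k}+\frac{\sqrt{nx^{1/2-k}}}{\log(1/x)}
+\frac{n\eta\sqrt x}{\log(1/x)}.
\end{equation}
We may assume that $x^{-k}\le n$, so that $\log(1/x)\ole\log n$.

If $P=p$, then $\eta\sim1$. The first term of (\ref{Sig2}) is $\oge\lambda_n$ for
$x\le(n/\log n)^{-2/(2k+1)}$, and the third is $\oge\lambda_n$ for larger $x$.

If $k\le1/2$, we use the first term for $x\le(n/\log^2n)^{-2/(2k+1)}$ and the
second for larger $x$. This gives
\begin{equation}\label{Sig3}
S_n\oge(n/\log^2n)^{2k/(2k+1)},
\end{equation}
without any lower bound on $w$.

If $P>p$ and $k>1/2$, the second term is $\oge n^r/\log n$ for
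$x\le n^{-2/(2P-1)}$. For larger $x$ the same is true of the third term, since
$\eta\oge x^{(P-p)/2}$. This proves (\ref{2.1}).

For (\ref{2.2}), apply Lemma \ref{lem5} with $V=x^P$ to the polynomials of best
uniform approximation, whose norms are at most $2\|\varphi\|_\infty$. In the
three cases of the definition of $\lambda_n$, use (i), (ii) and (iii)
respectively. Then $\ell_j\sim\log n_j$. By (\ref{Tj}), $T_j\sim x_j^{-k}$ in
cases (i) and (ii), and $T_j\sim x_j^{-(p+P-2)/2}/\ell_j$ in case (iii). In each
case $T_j\sim\lambda_{n_j}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
By Lemmas \ref{lem2} and \ref{lem3}, uniform convergence holds whenever
$S_n/n^\gamma\to\infty$. On the other hand, consider a domain from Lemma
\ref{lem5} with $V=\exp(-bx^{-\alpha})$. If $\|B_n\|_\infty$ is bounded, then that
lemma and Lemma \ref{lem4}, applied at the cusp $1$, give
$$e^{-CT_j}\le e_{n_j}\ole\exp(-cn_j^\gamma).$$
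So $\|B_n\|_\infty$ is unbounded whenever $T_j=o(n_j^\gamma)$.

(a) Put $r:=(b_1+b_2)/(2b_2)$. The stated inequality is equivalent to
$r>\gamma$. By (\ref{Sig}), $\Sigma_n(x)\oge W(x)^{-1/2}$, so in estimating $S_n$
we may assume that $W(x)\ge n^{-2}$. Then
$$\Sigma_n(x)\oge(\log n)^{-C}\Big(\frac1{\eta W}+n\eta\Big).$$
If $W(x)\le n^{-b_1/b_2}$, the bracket is at least $\sqrt{n/W}\ge n^r$. Otherwise
$$n\eta\oge nW^{(b_2-b_1)/(2b_1)}\ge n^r.$$
Hence $S_n\oge n^r(\log n)^{-C}$, and convergence holds when $r>\gamma$.

If $r\le\gamma$, then $b_1<b_2$, and we use case (iv). Here
$1/(\eta_jW(x_j))\sim n_j\eta_j\sim n_j^r$, so
$$T_j\ole n_j^{b_1/b_2}+\sqrt{x_j}\,n_j^r=o(n_j^\gamma).$$

(b) Let $\alpha\le1/2$ and $\alpha<k$. If $k\le1/2$, then (\ref{Sig3}) gives
$S_n/n^\gamma\to\infty$. Suppose that $k>1/2$. Given $M$, the second term of
(\ref{Sig2}) shows that $\Sigma_n(x)\ge M\sqrt n$ for all $n$ and all
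$x\le x(M)$. For the remaining $x$ we have $\Sigma_n(x)\ge c(M)n$. Thus
$S_n/\sqrt n\to\infty$, which suffices because $\gamma\le1/2$.

If $\alpha\ge k$, use case (i) with $V=\exp(-x^{-\alpha})$. Then
$$T_j\sim(n_j/\log n_j)^{2k/(2k+1)}=o(n_j^\gamma).$$
If $\alpha>1/2$, take the divergence example of part (a) with $b_2=1$ and a
sufficiently small $b_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
For a finite Blaschke product $q$ in $\{|\omega|>1\}$, consider
$$I(q):=\int_L\varphi'(z)\Phi(z)^{-n}q(\Phi(z))\,dz.$$
At the cusp $z_j$, put $k:=p_j-1$, $A:=\pi/(a_jk)$ and $\theta_j:=\pi/(2k+1)$.
Since $\theta_j<\min\{\pi,\pi/(2k)\}$, Theorem \ref{thm5} allows us to move the
contour near $z_j$ to short segments of the rays $\arg z=\pm\theta_j$. We move
the rest of the contour to a compact subset of $\Omega$, where it contributes
$O(e^{-cn})$.

Substitute $z=n^{-2/(2k+1)}u$. By Theorem \ref{thm5} and (\ref{Green}),
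$$\varphi'(z)\Phi(z)^{-n}=\Phi(z_j)^{-n}\exp\big(-n^{r_j}\Theta_n(u)\big),$$
where the analytic functions $\Theta_n$ converge to
$\Theta(u):=Au^{-k}+\kappa_j\sqrt{-u}$, locally uniformly in sectors around the
two rays. On these rays,
$$\Theta(te^{\pm i\theta_j})=e^{\mp i\pi r_j/2}\big(At^{-k}+\kappa_j\sqrt t\big).$$
The bracket has a unique minimum, which is nondegenerate and is attained at
$\sqrt t=(2\pi/(a_j\kappa_j))^{1-r_j}$. Its value there is
$\kappa_j\sqrt t/r_j$. Thus each ray contains a nondegenerate saddle point $u_*$
of $\Theta$, at which $\re\Theta$ attains its strict minimum $\sigma_j$ on the
ray.

By Hurwitz's theorem, $\Theta_n$ has a critical point $u_n\to u_*$. Rotate the
ray slightly so that it passes through $u_n$. On the rotated ray,
$$\re\big(\Theta_n(u)-\Theta_n(u_n)\big)\oge|u-u_n|^2$$
in a fixed neighborhood of $u_*$. Also $\re\Theta_n\ge\frac12\re\Theta$ on the
whole segment, if it is short enough. So the part outside that neighborhood
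contributes $O(\exp(-(\sigma_j+c)n^{r_j}))$. Near $u_*$, the functions
$q\circ\Phi$ are analytic in $u$ and bounded by $1$, so they are uniformly
Lipschitz. Laplace's method now gives, uniformly in $q$,
\begin{equation}\label{saddle}
I(q)=\sum_{\nu=1}^{2m}I_\nu\,\big(q(\omega_\nu)+o(1)\big)+O(e^{-cn}).
\end{equation}
Here the sum is over the $2m$ rays, and $\omega_\nu$ is the image under $\Phi$ of
the critical point on the $\nu$th ray. The numbers $I_\nu$ do not depend on $q$.
For a ray at $z_j$, they satisfy
$$|I_\nu|\sim n^{-2/(2k+1)-r_j/2}\exp\big(-n^{r_j}\re\Theta_n(u_n)\big)
=\exp\big(-(\sigma_j+o(1))n^{r_j}\big).$$

Taking $q=1$, we obtain $|\hat\varphi_n|\le\exp(-(\sigma+o(1))n^r)$ from
(\ref{coef}). By (\ref{tail}) and Lemma \ref{lem3} with $P=\max_jp_j$, the same
bound holds for $\|\varphi-B_n\|_\infty$.

For the lower bound, we choose $q$ to prevent cancellation in (\ref{saddle}). The
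points $\omega_\nu$ are separated in the hyperbolic metric of $\{|\omega|>1\}$,
uniformly for large $n$. Indeed, points from different cusps tend to different
points of the circle. By (\ref{Green}), the two points from $z_j$ approach
$\Phi(z_j)$ at angles $\pm\pi r_j/2$ to the normal.

Number the rays so that $|I_1|$ is largest, and let $q$ be the Blaschke product
with zeros $\omega_2,\dots,\omega_{2m}$. Then $|q(\omega_1)|\oge1$, so
$$|I(q)|\oge|I_1|=\exp\big(-(\sigma+o(1))n^r\big).$$
If $\deg Q<n$, then $\int_LQ'\,\Phi^{-n}q(\Phi)\,dz=0$, since the integrand is
analytic in $\Omega$ and is $O(z^{-2})$ at infinity. Subtracting this integral
and integrating by parts, we find that
$$|I(q)|\le\|\varphi-Q\|_\infty\int_{|\omega|=1}|(\omega^{-n}q)'|\,|d\omega|
\le2\pi(n+2m)\|\varphi-Q\|_\infty.$$
Hence $E_{n-1}\ge\exp(-(\sigma+o(1))n^r)$. Since
$E_n\le\|\varphi-B_n\|_\infty$, both limits equal $-\sigma$.
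\end{proof}

\end{document}
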